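\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\HH}{\mathbb{H}^2}

\begin{document}

\title{Sharp length bounds for filling geodesics on hyperbolic surfaces of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least length of a filling multi-geodesic on hyperbolic surfaces of any finite topological type, orientable or not, with cusps or with geodesic boundary of given total length. For genus $g$ and $n\geq1$ cusps it is $4(2g-2+n)\log(1+\sqrt2)$. On closed orientable surfaces, where the least length was found by Gao, Wang and Wang, we also determine the second minimum. Outside finitely many mapping class group orbits their bound improves by more than $0.81$, and the improved bound is attained by a single geodesic in every genus.
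\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper a \emph{hyperbolic surface} is connected, complete and of finite area, and its boundary, if any, consists of closed geodesics. It need not be orientable. Its cusps and boundary components are its \emph{ends}. A \emph{multi-geodesic} $\Gamma$ is a finite set of primitive closed geodesics in the interior, and $\ell(\Gamma)$ is the sum of their lengths. We call $\Gamma$ \emph{filling} if each complementary component is either a disk or \emph{peripheral}, that is, an annular neighborhood of one end. The length functions of filling curves are proper on Teichm\"uller space, which is the reason for their role in the Nielsen realization problem \cite{Ke,Wo}.

Write $P_m=2m\arccosh(\sqrt2\cos\frac\pi m)$ for the perimeter of the regular right-angled $m$-gon. Gao, Wang and Wang \cite{GWW} proved that on closed orientable surfaces of genus $g$ the least length of a filling multi-geodesic is $\frac12P_{8g-4}$, and that the complement of any minimizer is a regular right-angled $(8g-4)$-gon. Their theorem suggests the following.

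\begin{question}\label{q}
What is the least length of a filling multi-geodesic for an arbitrary finite topological type? On a closed orientable surface, how much longer must a filling multi-geodesic be if its complement is not a single $(8g-4)$-gon?
\end{question}

We answer both parts.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a filling multi-geodesic on a hyperbolic surface $X$. Put $N=-\chi(X)$, and let $L\geq0$ be the total length of $\partial X$. Then
\begin{equation}\label{eq:main}
\ell(\Gamma)\geq
\begin{cases}
\frac12P_{4N+4}&\text{if $X$ is closed},\\[1mm]
4N\arccosh\left(\sqrt2\cosh\dfrac{L}{8N}\right)&\text{otherwise}.
\end{cases}
\end{equation}
Equality is attained for every homeomorphism type of the interior of $X$ and, in the second case, for every $L\geq0$. It is attained by a single geodesic unless $X$ is a torus with one end, where two geodesics are needed.
\end{thm}

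Thus for genus $g$ and $n\geq1$ cusps the least length is $4(2g-2+n)\log(1+\sqrt2)$. For $N=1$ this is the constant of Yamada \cite{Ya} and Hempel \cite{He} for non-simple closed geodesics. The minimizers have a uniform description.

\begin{thm}\label{thm:rigid}
Equality holds in \eqref{eq:main} if and only if all intersection points of $\Gamma$ are orthogonal double points, they divide $\Gamma$ into segments of equal length, and the number of disks in $X\setminus\Gamma$ is one if $X$ is closed and zero otherwise.
\end{thm}

For the second part of Question \ref{q}, let $i(\Gamma)$ be the number of self-intersections of $\Gamma$, a point with $d$ branches being counted $\binom d2$ times. If $\Gamma$ fills a closed orientable surface of genus $g$, then $i(\Gamma)\geq2g-1$. Equality means that the complement is one $(8g-4)$-gon, and this happens for only finitely many mapping class group orbits. Let $Q_g$ be the perimeter of a hyperbolic polygon that is circumscribed about a circle and has six angles $\pi/3$ and $8g-12$ right angles. It is computed in \eqref{eq:Q}.

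\begin{thm}\label{thm:gap}
Let $\Gamma$ be a filling multi-geodesic on a closed orientable hyperbolic surface of genus $g$, with $i(\Gamma)\neq2g-1$. Then
$$\ell(\Gamma)\geq\tfrac12Q_g>\tfrac12P_{8g-4}+0.81 .$$
For every $g\geq2$ the value $\frac12Q_g$ is attained by a single filling geodesic with $i=2g$. As $g\to\infty$, the difference $\frac12Q_g-\frac12P_{8g-4}$ tends to
$$\delta=6\log(2+\sqrt3)-8\log(1+\sqrt2)=0.8507\ldots$$
\end{thm}

In genus two, for example, the first two minima are $9.977\ldots$ and $10.792\ldots$.

Apart from \cite{GWW}, earlier sharp bounds of this kind concern \emph{filling pairs}, which consist of two simple closed geodesics. For closed orientable surfaces the bound $\frac12P_{8g-4}$ for pairs was conjectured by Aougab and Huang \cite{AH} and proved by Sanki and Vadnere \cite{SV} and by Gaster \cite{Ga}. Saha and Sanki \cite{SS} proved \eqref{eq:main} for pairs on orientable surfaces with one cusp. Das, Pal and Sanki \cite{DPS} treated pairs on closed non-orientable surfaces. Minima for particular curve systems are computed in \cite{GGH,ASS,BP}.

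The proof of Theorem \ref{thm:main} has two steps. We first smooth crossings of $\Gamma$ so as to absorb the complementary disks into other regions (Theorem \ref{thm:reduce}). That smoothing shortens curves is classical. The two outcomes of our procedure are analogous to the two cases in Gaster's argument \cite{Ga}, where the regions of a filling pair are glued along edges. The second step is an isoperimetric inequality that treats all peripheral regions at once (Theorem \ref{thm:iso}). For one embedded region around a cusp it is due to Saha and Sanki \cite{SS}. We do not use the lower bound of \cite{GWW}. For Theorem \ref{thm:gap} we show that the smoothing can be arranged to leave exactly two regions, neither a monogon nor a bigon, and we then estimate all such configurations.

Saha and Sanki \cite{SS} ask for the least length of a filling pair when there is more than one cusp. Theorem \ref{thm:main} settles this except on spheres with an odd number of cusps.

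\begin{cor}\label{cor:pairs}
Suppose that $g\geq1$ and $n\geq2$, or that $g=0$ and $n\geq4$ is even. The least length of a filling pair on an orientable hyperbolic surface of genus $g$ with $n$ cusps and no boundary is $4(2g-2+n)\log(1+\sqrt2)$.
\end{cor}

Applying Theorem \ref{thm:main} to systoles gives the following.

\begin{cor}
Let $X$ be orientable of genus $g$, with $n\geq1$ cusps and no boundary. If $k$ systoles fill $X$, then $k\cdot\sys(X)\geq4(2g-2+n)\log(1+\sqrt2)>7.05\,(g-1)+3.52\,n$.
\end{cor}

The corresponding bound of Fanoni and Parlier \cite{FP} is $\pi(g-1)+\frac\pi4n$.

We do not determine the minimum when the boundary lengths are prescribed individually, and we find the second minimum only for closed orientable surfaces.

Section \ref{sec:reduce} contains the combinatorial reductions and Section \ref{sec:iso} the isoperimetric inequalities. In Section \ref{sec:first} we construct the minimizers and prove Theorems \ref{thm:main} and \ref{thm:rigid} and Corollary \ref{cor:pairs}. Theorem \ref{thm:gap} is proved in Section \ref{sec:second}. Throughout, $\tau=\log(1+\sqrt2)=0.88137\ldots$, so that $\sinh\tau=1$, $\cosh\tau=\sqrt2$ and $\cosh2\tau=3$.

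\section{Diagrams with few faces from filling geodesics}\label{sec:reduce}

We replace a filling multi-geodesic by a graph that has few complementary regions and is no longer.

A \emph{diagram} $G$ on $X$ is a finite system of smooth closed curves in the interior, whose only intersections are transverse double points, such that each complementary component is a disk or peripheral. These components are the \emph{faces}. Every face has connected frontier, so $G$ is connected. If there are $d$ disk faces, Euler's formula shows that the number of double points is
\begin{equation}\label{eq:euler}
V=N+d\geq1 .
\end{equation}
So $G$ is a $4$-valent graph with $2V$ edges, and its faces have $4V$ sides in total.

\begin{mydef}
A diagram is \emph{minimal} if $X$ is closed and $d=1$, or if $X$ is not closed and $d=0$. It is \emph{checkered} if $d$ exceeds this value by one and some disk face lies on exactly one side of every edge.

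A \emph{straightening} of $G$ is a map $f$ from $G$ to the interior of $X$, homotopic to the inclusion, that sends each edge to a geodesic arc or to a point. It need not be injective. Its length $\ell(f)$ is the sum of the lengths of these arcs.
\end{mydef}

\begin{thm}\label{thm:reduce}
Let $\Gamma$ be a filling multi-geodesic on $X$.
\begin{enumerate}
\item Some minimal or checkered diagram has a straightening $f$ with $\ell(f)\leq\ell(\Gamma)$, and with image $\Gamma$ if $\ell(f)=\ell(\Gamma)$.
\item Suppose that $X$ is closed and orientable of genus $g$, and that $i(\Gamma)\geq2g$. Then some diagram with exactly two faces, each with at least three sides, has a straightening $f$ with $\ell(f)\leq\ell(\Gamma)$.
\end{enumerate}
\end{thm}

\subsection{Smoothing}

In a small disk about each point of $\Gamma$ with three or more branches, perturb the branches into general position so that any two of them cross once. This gives a diagram $G_\Gamma$ with $i(\Gamma)$ vertices. Like $\Gamma$, it has the following property.
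\begin{equation}\label{eq:taut}
\text{In the universal cover its curves lift to embedded lines, any two meeting at most once.}
\end{equation}
Undoing the perturbation gives a straightening $f_\Gamma$ of $G_\Gamma$ with image $\Gamma$ and length $\ell(\Gamma)$.

To \emph{smooth} a vertex is to choose two opposite corners there and to reconnect the four half-edges in pairs, so that a channel opens between these corners. Suppose that a diagram $G$ is obtained from $G_\Gamma$ by smoothing some vertices. The edges of $G$ follow edge paths of $G_\Gamma$, and together they use every edge once. Apply $f_\Gamma$ to these paths and pull them tight with their endpoints fixed. We get a straightening $f$ of $G$ with $\ell(f)\leq\ell(\Gamma)$. If equality holds, every path was already geodesic, so the image of $f$ is $\Gamma$. Hence, to prove Theorem \ref{thm:reduce}, it suffices to obtain the required diagrams by smoothing $G_\Gamma$.

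\subsection{Absorbing the disks}

\begin{proof}[Proof of Theorem \ref{thm:reduce}(1)]
Suppose that two opposite corners at a vertex belong to different faces, at least one of which is a disk. Opening a channel between them gives a diagram with one disk face fewer. Starting from $G_\Gamma$, do this as long as possible, and call the result $G$.

If $G$ has no disk face, it is minimal. Otherwise let $A$ be a disk face. The corner opposite to a corner of $A$ also belongs to $A$, so all four half-edges at that vertex border $A$. Since $G$ is connected, every edge borders $A$. If some edge has $A$ on both sides, then all four corners at each of its endpoints belong to $A$. By connectedness $A$ is then the only face, and $G$ is minimal.

In the remaining case $A$ lies on exactly one side of every edge. If there is a second disk face, the same is true of it, so there are no further faces and $X$ is closed. If there is none, the other faces are peripheral and $X$ is not closed. Either way $G$ is checkered.
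\end{proof}

\subsection{Keeping a second face}

In this subsection $X$ is closed and orientable of genus $g$. Two consecutive sides of a face then lie on different edges. Otherwise they would be folded together, creating a vertex of valence one.

\begin{proof}[Proof of Theorem \ref{thm:reduce}(2)]
Apply the procedure above. If it ends with a checkered diagram, both faces have $4g$ sides and we are done. So assume that it ends with a diagram $G_0$ whose only face $B$ is an $(8g-4)$-gon.

Record each smoothed vertex by a short arc across its channel, called a \emph{chord}. The chords are disjoint arcs in $B$, and their endpoints are distinct interior points of edges of $G_0$. Contracting a chord restores its vertex. At this vertex, one pair of opposite corners comes from the two sides of the chord. The other two corners lie \emph{behind} the endpoints of the chord, on the far sides of the edges where it ends. Contracting any set of chords gives a diagram that is a smoothing of $G_\Gamma$. Its faces are the pieces into which these chords cut $B$.

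If some chord has at least two corners of $B$ on each side, contracting that chord alone proves the theorem. So assume that every chord $\sigma$ cuts off a region $T(\sigma)\subset B$ containing at most one corner. Any two of these regions are nested or disjoint, since they cannot cover $B$. The open arc of $\partial B$ along which $T(\sigma)$ runs is the \emph{shadow} of $\sigma$. It lies in one side of $B$ or in two consecutive sides. So on any edge of $G_0$, parametrized by $[0,1]$, it determines at most one interval, of the form $[0,p)$, $(q,p)$ or $(q,1]$ with $0<p,q<1$.

\smallskip
\emph{Step 1: some edge is covered by these intervals.} Suppose not. As the endpoints of the chords are distinct, every edge has an interior point outside the closures of all shadows. Cut the edges at these points. Then $G_0\cup\bigcup_\sigma T(\sigma)$ falls into $2g-1$ pieces. Each is a star with four legs, to which the maximal regions $T(\sigma)$ are attached along arcs, so each is contractible. Hence the vertices of $G_\Gamma$ lie in $2g-1$ embedded disks, the boundary of each meeting $G_\Gamma$ in four points. Such a disk lifts to the universal cover, so by \eqref{eq:taut} it contains at most one vertex. This contradicts $i(\Gamma)\geq2g$.

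\smallskip
\emph{Step 2: a diagram with two faces.} Let $e$ be a covered edge, and choose a minimal subcover. It consists of $k\geq2$ intervals
$$[0,p_1),\ (q_2,p_2),\ \dots,\ (q_k,1],\qquad q_2<p_1<q_3<p_2<\dots<q_k<p_{k-1}.$$
Let $\sigma_1,\dots,\sigma_k$ be the corresponding chords and put $T_j=T(\sigma_j)$. By minimality no two of the $T_j$ are nested. So they are disjoint, and consecutive ones lie on opposite sides of $e$.

Contract each $\sigma_j$ to a vertex $v_j$, and let $v_0$ and $v_{k+1}$ be the initial and terminal vertices of $e$, which may coincide. The faces are now $T_1,\dots,T_k$ and the rest $B_0$ of $B$. Along $e$ and $\sigma_j$, the face $T_j$ has corners at $v_{j-1}$, $v_j$ and $v_{j+1}$. For $j=2,\dots,k$, smooth $v_{j+1}$ so as to open the last of these three corners. This has the following effect.
\begin{itemize}
\item For $j\leq k-2$, the face $T_j$ is joined to the face behind $p_{j+1}$, which is $T_{j+2}$.
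\item If $k\geq3$, the face $T_{k-1}$ is joined to the face behind the endpoint $z\neq q_k$ of $\sigma_k$. The point $z$ is not on $e$, and $T_k$ runs along only one side of the edge containing $z$. So this face is $B_0$ or $T_1$.
\item The face $T_k$ is joined to a face containing another corner of $B$, hence to $B_0$ or $T_1$.
\end{itemize}
The channels therefore form a forest with two trees, rooted at $T_1$ and at $B_0$. We obtain a diagram with two faces $A\supset T_1$ and $A'\supset B_0$.

\smallskip
\emph{Step 3: counting corners.} The face $A'$ retains at least $(8g-4)-5\geq7$ corners of $B$. The vertices $v_1$ and $v_2$ were not smoothed, so $A$ has the corners of $T_1$ at $v_1$ and $v_2$. If $v_0\neq v_{k+1}$, it has a third corner at $v_0$.

Suppose that $v_0=v_{k+1}$. If $A$ contains some $T_j$ with $j\geq2$, then it contains $T_2$ or $T_3$, and either of these supplies a further corner at $v_2$. This settles the case in which the corners of $T_1$ and $T_k$ at $v_0$ are opposite, since then $T_k\subset A$.

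Otherwise these two corners share a half-edge. One of them is bounded by the initial half of $e$, the other by the terminal half, and neither by both. So the shared half-edge belongs to an edge $e'\neq e$. The shadows of $\sigma_1$ and $\sigma_k$ run along opposite sides of $e'$, starting from the same end. By reversing $e$ before Step 2 if necessary, we may assume that the shadow of $\sigma_k$ ends first. Then the face behind $z$ is $T_1$. If $k\geq3$, this gives $T_{k-1}\subset A$. If $k=2$, it gives $T_1$ a second corner at $v_2$. In all cases $A$ has at least three corners.
\end{proof}

\begin{lemma}\label{lem:types}
Let $G$ be a diagram on $X$ with two faces, each with at least three sides. Then one of the following holds.
\begin{enumerate}
\item[(a)] One face is a triangle with three distinct vertices.
\item[(b)] Up to homotopy of its curves, $G$ is obtained from a minimal diagram $G_0$ by adding a second copy of a curve $b$ of $G_0$ that consists of a single edge.
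\item[(c)] Each face is bordered by at least four distinct edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a face $A$ is bordered by at most three edges. At least one of them also borders the other face, and consecutive sides of $A$ lie on different edges. So the boundary word of $A$ is $abc$, $aba^{-1}c$ or $aba^{-1}b^{-1}c$. The last word would put five corners at one vertex, which is impossible.

Consider $abc$. If two vertices of the triangle coincide, one of its sides, say $a$, is a loop. This loop is two-sided. The other two half-edges at its vertex belong to $b$ and $c$, and both lie on the side of $A$. The face on the other side of $a$ is then a monogon, contrary to assumption. So (a) holds.

Consider $aba^{-1}c$. The edge $b$ is a loop whose half-edges are both adjacent to the same half-edge of $a$. They are therefore opposite, and $b$ is a whole curve of $G$. The same holds for $c$, and $b$ and $c$ cobound an annulus. Deleting $c$ merges the two faces into one disk, so (b) holds.
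\end{proof}

\section{Isoperimetric inequalities}\label{sec:iso}

Since a straightening need not be an embedding, we work with signed areas. Let $f$ be a straightening of a diagram, and let $D$ be a face. The cover of $X$ corresponding to $\pi_1(D)$ embeds in one of three model surfaces. On each we choose a primitive $\omega$ of the area form.
\begin{itemize}
\item For a disk the model is $\HH$, and $\omega$ is any primitive.
\item For a cusp it is $\{\xi+iy:y>0\}/\mathbb Z$, and $\omega=d\xi/y$.
\item For a boundary component it is the half-cylinder $\rho\geq0$ with metric $d\rho^2+\cosh^2\!\rho\,dt^2$, and $\omega=\sinh\rho\,dt$.
\end{itemize}
The face $D$ lifts to its model, and its area is the integral of $\omega$ along its sides, oriented as the boundary of $D$. Fix a homotopy in the interior of $X$ from the inclusion to $f$. Its lift carries the sides of $D$ to a closed piecewise geodesic curve $c_D$. The \emph{signed area} of $D$ is $a(D)=\int_{c_D}\omega$.

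By Stokes' theorem, $a(D)-\area(D)$ is the sum of the signed areas swept out by the sides of $D$, counted positively in the outward direction. The two sides of an edge contribute opposite amounts, whether or not $X$ is orientable. Hence
\begin{equation}\label{eq:area}
\sum_Da(D)=\area(X)=2\pi N .
\end{equation}

\begin{thm}\label{thm:iso}
Suppose that $X$ is not closed. Let the peripheral faces have $M$ sides in total and total signed area $a$, and let the corresponding curves $c_D$ have total length $p$. Then $|a|<M\pi$ and
$$\cosh\frac p{2M}\,\cos\frac a{2M}\geq\cosh\frac L{2M}.$$
If $a>0$ and equality holds, then all these sides have the same length, and each $c_D$ bounds in its model a peripheral region with all angles equal to $\pi-a/M$.
\end{thm}

\subsection{Peripheral faces}

\begin{lemma}\label{lem:convex}
The function $\Phi(x,u)=\arccosh(\cosh x/\cos u)$ is convex on $\mathbb R\times(-\frac\pi2,\frac\pi2)$. Its Hessian is positive definite where $u\neq0$.
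\end{lemma}

\begin{proof}
Away from the origin put $T=\tanh\Phi$, $y=\tanh x$ and $z=\tan u$. Then $T^2=(y^2+z^2)/(1+z^2)$ and $T\,d\Phi=y\,dx+z\,du$. Differentiating again gives
$$T^3\Hess\Phi=(1-T^2)(z\,dx-y\,du)^2+T^2(y^2+z^2)\,du^2 .$$
Convexity along segments through the origin follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
For a side of one of the curves $c_D$, let $2h$ be its length and let $2u=\int\omega$. Let $2x=\int dt$ at a boundary component, and $x=0$ at a cusp. We claim that $|u|<\frac\pi2$ and $h\geq\Phi(x,u)$.

If the side is a point, or if $t$ (respectively $\xi$) is constant on it, then $x=u=0$ and the claim is clear. Otherwise lift the side to $\HH$. Join its endpoints to the lifted boundary geodesic by perpendiculars, or to the lifted cusp by rays. We get a quadrilateral with two right angles and base $2|x|$, or a triangle with one ideal vertex. If $\alpha$ and $\beta$ are its angles at the ends of the side, its area is $2|u|=\pi-\alpha-\beta<\pi$. In both cases \cite[\S3.5]{Ra},
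$$\cosh2x=\sin\alpha\sin\beta\cosh2h-\cos\alpha\cos\beta .$$
Since $\sin\alpha\sin\beta\leq\sin^2\frac{\alpha+\beta}2=\cos^2u$, it follows that
$$\cosh^2x-\cos^2u=\sin\alpha\sin\beta\,\sinh^2h\leq\cos^2u\,\sinh^2h .$$
This proves the claim, with equality exactly when $\alpha=\beta$.

Summing over the $M$ sides gives $\sum2x=L$ and $\sum2u=a$. By Lemma \ref{lem:convex},
$$\frac p2=\sum h\geq\sum\Phi(x,u)\geq M\,\Phi\Bigl(\frac L{2M},\frac a{2M}\Bigr).$$
If $a>0$ and equality holds, every side has $(x,u)=(\frac L{2M},\frac a{2M})$ and $\alpha=\beta=\frac\pi2-u$. As $u>0$, all sides advance in the positive direction. So the congruent pieces over the sides of $c_D$ fit together to form the asserted region.
\end{proof}

\subsection{Disk faces}

We use three known facts.
\begin{itemize}
\item (Reshetnyak \cite{Re}.) For every closed rectifiable curve $c$ in $\HH$ there are a compact convex set $K\subset\HH$, possibly degenerate, and a $1$-Lipschitz map $K\to\HH$ carrying the boundary curve of $K$ onto $c$ and preserving its arc length.
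\item (Bezdek \cite{Be}.) Among hyperbolic polygons with at most $M$ sides and given perimeter, the regular $M$-gon, and only it, has the largest area.
\item (The isoperimetric inequality.) A convex set of perimeter $S$ in $\HH$ has area at most $\sqrt{S^2+4\pi^2}-2\pi$.
\end{itemize}
In the first fact, geodesic subarcs of $c$ necessarily come from geodesic subarcs of $\partial K$, and Stokes' theorem gives $\int_c\omega\leq\area(K)$. Put
$$E(S)=\sqrt{S^2+4\pi^2}-S .$$
This function is convex and decreasing, and $E(S)<2\pi^2/S$ for $S>0$.

\begin{lemma}\label{lem:disk}
Let $c$ be a closed curve in $\HH$ made of $M\geq3$ geodesic segments of lengths $2h_1,\dots,2h_M\geq0$. Let $p$ be its length and $a=\int_c\omega$.
\begin{enumerate}
\item We have $a<(M-2)\pi$. If $a>-2\pi$, then
$$\cosh\frac p{2M}\,\cos\frac{a+2\pi}{2M}\geq\cos\frac\pi M .$$
For $a>0$, equality holds only if $c$ is the positively oriented boundary of a regular $M$-gon.
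\item Define $u_j\in[0,\frac\pi2)$ by $\tan u_j=\sinh h_j$, and put $S=2\sum\tan u_j$. Then
$$a+2\pi\leq2\sum u_j+E(S).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The assertions are trivial for $a\leq0$. For $a>0$, Reshetnyak's set $K$ is a polygon with at most $M$ sides, perimeter $p$ and area at least $a$. The displayed relation is an equality for the perimeter and area of a regular $M$-gon, so the inequality follows from Bezdek's theorem. If equality holds, then $K$ is regular and the $1$-Lipschitz map has Jacobian $1$ almost everywhere. Its differential is then an orientation-preserving isometry almost everywhere. By Weyl's lemma the map is holomorphic inside $K$, so it is the restriction of an isometry.

(2) We adapt Steiner's device of attaching circular arcs to the sides of a polygon. Replace each segment of $c$ by the horocyclic arc that has the same endpoints and lies to its right. The $j$th arc has length $2\sinh h_j=2\tan u_j$. The area between it and the segment is $2\tan u_j-2u_j$, the difference of a horocyclic sector and a triangle with an ideal vertex. The new curve has length $S$ and signed area $a+S-2\sum u_j$. By the first and third facts, this signed area is at most $\sqrt{S^2+4\pi^2}-2\pi$.
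\end{proof}

\section{Shortest filling geodesics on surfaces of finite type}\label{sec:first}

We construct the minimizers first, and then prove the lower bound.

Every minimal diagram can be made geodesic, with equality in \eqref{eq:main}. In the closed case, replace its face by the regular right-angled $(4N+4)$-gon. Otherwise fix $L\geq0$. If $L>0$, take the symmetric quadrilateral with base $L/4N$, right angles at the base and two angles $\pi/4$. If $L=0$, take the triangle with angles $\frac\pi4,\frac\pi4,0$. The side joining the two angles $\pi/4$ has length $2\Phi(\frac L{8N},\frac\pi4)$. Replace each face with $m$ sides by a ring of $m$ such pieces. Four right angles meet at each vertex, so we obtain a hyperbolic surface with boundary length $L$ on which the curves of the diagram are geodesics. There are $2N$ edges, and their total length is the right side of \eqref{eq:main}.

We next look for minimal diagrams consisting of one curve. After capping off the ends, we need a curve on a closed surface that cuts it into $n$ disks, where $n$ is the number of ends, or $n=1$ if $X$ is closed. There are two useful operations on such a curve. Inserting a small kink adds a vertex and a monogon. Inserting a kink and then giving a half-twist to the band along its loop adds a vertex and no face, and so adds a crosscap to the surface. We apply them to the following curves.
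\begin{itemize}
\item A circle on the sphere has two faces. It yields genus $0$ with $n\geq3$.
\item A one-sided circle in the projective plane has one face. It yields all non-orientable types.
\item Consider a curve that visits two double points in the order $1,2,1,2$, with an orientable band neighborhood. It is not planar, since it splits at the point $1$ into two loops that cross once. By Euler's formula it has genus $1$ and two faces. It yields genus $1$ with $n\geq2$.
\item In each genus $g\geq2$ there is a curve with $2g-1$ double points and one face \cite[Section 4]{GWW}; see also \cite{Ar}. It yields genus $g$ with $n\geq1$.
\end{itemize}
Only the torus with one end remains. There, two simple curves crossing once form a minimal diagram. A single curve does not, because it would have one double point, and its neighborhood would be a pair of pants.

\begin{proof}[Proof of Theorem \ref{thm:main}]
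Let $G$ be the diagram and $f$ the straightening given by Theorem \ref{thm:reduce}(1), and write $\ell=\ell(f)$. We show that $\ell$ satisfies \eqref{eq:main}, strictly if $G$ is checkered.

\smallskip
\emph{Minimal diagrams.} If $X$ is closed, apply Lemma \ref{lem:disk}(1) with $M=4N+4$, $p=2\ell$ and $a=2\pi N$. Otherwise apply Theorem \ref{thm:iso} with $M=4N$, $p=2\ell$ and $a=2\pi N$. In both cases the result is exactly \eqref{eq:main}.

\smallskip
\emph{Checkered diagrams, $X$ closed.} Each of the two faces has $M=2N+4\geq6$ sides and perimeter $\ell$. Their signed areas have sum $(M-4)\pi$, and each is less than $(M-2)\pi$, so each exceeds $-2\pi$. The two angles $(a+2\pi)/2M$ add up to $\pi/2$. Squaring and adding the two inequalities of Lemma \ref{lem:disk}(1) gives $\cosh^2\frac\ell{2M}\geq2\cos^2\frac\pi M$, that is,
$$\cosh\frac\ell M\geq1+2\cos\frac{2\pi}M .$$
By concavity, $\arccosh(3-\eta)\geq2\tau-\eta/2$ for $0\leq\eta\leq1$, as this holds at both endpoints. Taking $\eta=2-2\cos\frac{2\pi}M\leq4\pi^2/M^2$ and using $\pi^2/3<4\tau$, we get
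$$\ell\geq2M\tau-\frac{2\pi^2}M>(4N+4)\tau>\tfrac12P_{4N+4}.$$

\smallskip
\emph{Checkered diagrams, $X$ not closed.} The disk face has $M=2N+2\geq4$ sides and perimeter $\ell$, and so do the peripheral faces taken together. Let $2Mu$ be the total signed area of the latter, so that $|u|<\frac\pi2$. By \eqref{eq:area} the disk has signed area $(M-2)\pi-2Mu>-2\pi$. Theorem \ref{thm:iso} and Lemma \ref{lem:disk}(1) give
$$\cosh\frac\ell{2M}\cos u\geq\cosh\frac L{2M},\qquad\cosh\frac\ell{2M}\sin u\geq\cos\frac\pi M .$$
Squaring and adding, we obtain
$$\ell\geq\mu(L):=M\arccosh\Bigl(1+\cos\frac{2\pi}M+\cosh\frac LM\Bigr).$$
The right side of \eqref{eq:main} equals $\lambda(L):=2N\arccosh(1+2\cosh\frac L{4N})$. The estimate for $\arccosh$ above gives $\mu(0)\geq2M\tau-\pi^2/M>4N\tau=\lambda(0)$. Put $C=\cosh\frac LM$ and $C_0=\cosh\frac L{4N}$. Since $M\leq4N$, we have $C\geq C_0\geq1$, and so
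$$\mu'(L)\geq\sqrt{\frac{C^2-1}{(C+2)^2-1}}=\sqrt{\frac{C-1}{C+3}}\geq\sqrt{\frac{C_0-1}{4C_0}}=\lambda'(L).$$
Hence $\ell>\lambda(L)$.

This proves \eqref{eq:main}. The construction above shows that equality is attained as stated. By Theorem \ref{thm:rigid}, proved next, every minimizer is a minimal diagram. So a single geodesic cannot give equality on a torus with one end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that equality holds. In the proof above, $G$ is then minimal and $\ell(f)=\ell(\Gamma)$, so $f$ has image $\Gamma$. By the equality statements in Theorem \ref{thm:iso} and Lemma \ref{lem:disk}(1), all edges have the same length, and each $c_D$ is the positively oriented boundary of a right-angled region in its model. Glue these regions in the pattern of $G$ to get a hyperbolic surface $X_*$. The projections from the models define a map $X_*\to X$. The two regions along an edge are mapped to opposite sides of it, and the angle sum at each vertex is $2\pi$. So this map is a local isometry taking boundary to boundary, and hence a covering. The areas agree, so it is an isometry. It carries the edges of $X_*$ onto $\Gamma$, which therefore has the stated properties.

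Conversely, suppose that $\Gamma$ has these properties. If $X$ is closed, the complement is a regular right-angled $(4N+4)$-gon, and equality holds. Otherwise the sides of a face $D$ lift to a polygonal line with equal sides and right angles. An orientation-preserving isometry shifts this line by one side, and a power of it generates $\pi_1(D)$. It therefore preserves the coordinate $\rho$, or $y$ at a cusp. In the notation of the proof of Theorem \ref{thm:iso}, every side has $\alpha=\beta=u=\frac\pi4$, and so $\cosh h=\sqrt2\cosh x$. As $h$ is the same for all $4N$ sides, each has $x=L/8N$, and equality follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
For these $(g,n)$ there is a filling pair of simple curves with exactly $2g-2+n$ crossings. This is due to Aougab and Taylor \cite{AT}, and to Jeffreys \cite{Je} when $g=2$ and $n$ is odd. By \eqref{eq:euler} such a pair is a minimal diagram. The construction at the start of this section realizes it with equality in \eqref{eq:main}.
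\end{proof}

\section{The second minimum on closed orientable surfaces}\label{sec:second}

Now $X$ is closed and orientable of genus $g$, and $\nu=8g-4\geq12$. For a system of closed curves $G$, let $\ell_X[G]$ be the sum of the infimal lengths in their free homotopy classes. Then $\ell(f)\geq\ell_X[G]$ for every straightening $f$. We first estimate $Q_g$, and then treat the three cases of Lemma \ref{lem:types}.

We need two properties of $\frac12P_m=m\,\varphi(\pi/m)$, where $\varphi(x)=\arccosh(\sqrt2\cos x)$. Since $\varphi$ is concave, $P_m$ is concave in $m$. Also $\varphi'(x)=-\sqrt2\sin x/\sqrt{\cos2x}\leq-\sqrt2\,x$. Hence
\begin{equation}\label{eq:P}
\tfrac12P_\nu-\tfrac12P_{\nu-2}\leq\tfrac12P_{12}-\tfrac12P_{10}<1.9,
\qquad
\tfrac12P_\nu\leq\nu\tau-\frac{\pi^2}{\sqrt2\,\nu}.
\end{equation}

\subsection{Circumscribed polygons}

Polygons circumscribed about a circle minimize the perimeter among convex polygons with the same angles \cite{Po}. This motivates their appearance here, although we do not use the fact.

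Consider a corner of angle $\pi-2u$ whose sides touch a circle of radius $r$. Let $t$ be the distance from the corner to either point of tangency, and let $2\phi$ be the angle between these points at the center. Then
$$\sinh t=\tanh r\tan u,\qquad\sin\phi=\frac{\sin u}{\cosh r},\qquad\cosh t\cos u=\cos\phi .$$
Given $u_j\in(0,\frac\pi2)$ with $\sum u_j>\pi$, there is a unique $r$ with $\sum\phi_j=\pi$. For this $r$ the corners close up, in any order, to a polygon of perimeter $2\sum t_j$. In particular,
\begin{equation}\label{eq:Q}
\begin{gathered}
\tfrac12Q_g=6\arcsinh(\sqrt3\tanh r_g)+(8g-12)\arcsinh(\tanh r_g),\\
\text{where}\quad6\arcsin\frac{\sqrt3}{2\cosh r_g}+(8g-12)\arcsin\frac1{\sqrt2\cosh r_g}=\pi .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:Q}
We have $0.81<\frac12Q_g-\frac12P_\nu<\delta$, and the difference tends to $\delta$ as $g\to\infty$.
\end{lemma}

\begin{proof}
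Differentiating the relations above gives
$$t+\frac\phi{\sinh r}=\int_0^u\sqrt{\coth^2r+\tan^2v}\,dv,\qquad\frac{\partial t}{\partial r}=-\frac1{\sinh r}\frac{\partial\phi}{\partial r}.$$
So for fixed angles the function $H(r)=\sum t_j+(\sum\phi_j-\pi)/\sinh r$ has derivative $(\pi-\sum\phi_j)\cosh r/\sinh^2r$. Its minimum is attained where the polygon closes up, and equals half the perimeter. The functions $H$ for the polygons defining $Q_g$ and $P_\nu$ differ by
$$\Delta(r)=2\pi\int_0^1\left(\sqrt{\coth^2r+\tan^2\tfrac{\pi y}3}-\sqrt{\coth^2r+\tan^2\tfrac{\pi y}4}\right)dy .$$
This is strictly increasing in $r$, with limit $\delta$. Evaluating both functions at each of the two minimum points gives
$$\Delta(r_g)\leq\tfrac12Q_g-\tfrac12P_\nu<\delta .$$
The radius $r_g$ increases to infinity with $g$, and $\cosh r_2=3\sqrt3/2$. Finally,
$$\Delta(r_2)=6\arcsinh\tfrac{\sqrt{23}}3-8\arcsinh\sqrt{\tfrac{23}{27}}+\tfrac2{\sqrt{23}}\Bigl(6\arcsin\tfrac13-8\arcsin\sqrt{\tfrac2{27}}\Bigr)=0.8135\ldots\qedhere$$
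\end{proof}

\subsection{A triangle or a doubled curve}

\begin{lemma}\label{lem:critical}
Let $X_*$ be a closed orientable hyperbolic surface obtained by pairing the sides of a convex polygon $K$. Suppose that the sides form closed geodesics $\gamma_i$, and fix weights $w_i>0$. Suppose that there are an interior point $O$ of $K$ and a number $r>0$ such that
\begin{enumerate}
\item for each side lying on $\gamma_i$, the distance $\rho$ from $O$ to the line containing it satisfies $\sinh\rho=w_i\sinh r$;
\item corners of $K$ that are identified in $X_*$ have the same distance from $O$.
\end{enumerate}
Then $X_*$ minimizes $X\mapsto\sum w_i\ell_X[\gamma_i]$ on Teichm\"uller space.
\end{lemma}

\begin{proof}
Triangulate $X_*$ by joining $O$ to the corners of $K$. Deform the hyperbolic metric smoothly, keeping the vertices fixed and the edges geodesic. Consider a triangle with base $s$ on $\partial K$, height $\rho$, angle $\theta$ at $O$, and base angles $\alpha,\beta$ at distances $R_\alpha,R_\beta$ from $O$. Differentiating $\cos\theta=\sin\alpha\sin\beta\cosh s-\cos\alpha\cos\beta$, and using the laws of sines and cosines, gives the standard formula
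$$\sinh\rho\;ds=-d\theta-\cosh R_\alpha\,d\alpha-\cosh R_\beta\,d\beta .$$
Sum this over the triangles at $X_*$. The angle sum at every vertex stays equal to $2\pi$, so by (2) the right sides add up to zero. By (1), the weighted length of the image of $\partial K$ is stationary. This length is at least $\sum w_i\ell_X[\gamma_i]$, with equality at $X_*$. So $X_*$ is a critical point of the latter function. By Wolpert \cite{Wo}, geodesic length functions are convex along Weil--Petersson geodesics, and any two points of Teichm\"uller space are joined by such a geodesic. Hence the critical point is a global minimum.
\end{proof}

Call a graph in $X$ a \emph{triple-point graph} if its complement is one disk, one of its vertices has valence $6$, and the other $2g-3$ have valence $4$. Going straight through each vertex makes it a system of closed curves.

\begin{lemma}\label{lem:triple}
For a triple-point graph $G$, the minimum of $\ell_X[G]$ on Teichm\"uller space is $\frac12Q_g$. It is attained at a metric in which $G$ is geodesic. Consequently $\ell_X[G]\geq\frac12Q_g$ for every diagram $G$ as in Lemma \ref{lem:types}(a).
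\end{lemma}

\begin{proof}
Realize the complementary disk as a circumscribed polygon, with angle $\pi/3$ at the six corners belonging to the $6$-valent vertex and right angles elsewhere. The length of a side depends only on the valences of its endpoints, so the sides can be glued. The curves become geodesics of total length $\frac12Q_g$. Lemma \ref{lem:critical} applies with all weights equal to $1$ and with $O$ the center of the circle.

In case (a) of Lemma \ref{lem:types}, shrinking the triangle to a point is a homotopy of the curves, and it produces a triple-point graph.
\end{proof}

\begin{lemma}\label{lem:double}
If $G$ is as in Lemma \ref{lem:types}(b), then $\ell_X[G]>\frac12P_\nu+\delta$.
\end{lemma}

\begin{proof}
We have $\ell_X[G]=\ell_X[G_0]+\ell_X[b]$. So we apply Lemma \ref{lem:critical} to $G_0$, with weight $2$ on $b$ and weight $1$ on the other curves. For $r>0$ define $r'$ by $\sinh r'=2\sinh r$, and put $T=\tanh r$ and $T'=\tanh r'$. Then $T<T'<1$.

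A point $O$ inside a right angle, at distances $\rho_1,\rho_2$ from its sides, determines a quadrilateral with three right angles. The cosine of its angle at $O$ is $\tanh\rho_1\tanh\rho_2$. Its side on the line at distance $\rho_1$ has length $\arcsinh(\sinh\rho_2/\cosh\rho_1)$; see \cite[Theorem 2.3.1]{Bu}. Use distances $(r',r)$ for the four corners at the vertex of $b$, with $r'$ the distance to the side on $b$. Use $(r,r)$ for the other $\nu-4$ corners. The angles at $O$ are $\psi'=\arccos(TT')$ and $\psi=\arccos(T^2)$ respectively. By continuity we can choose $r$ so that
$$(\nu-4)\psi+4\psi'=2\pi .$$
The quadrilaterals then form a right-angled polygon around $O$. The two sides of each half-edge of $G_0$ receive the same length, so the polygon can be glued in the pattern of $G_0$. Both conditions of Lemma \ref{lem:critical} hold. Adding the weighted lengths of the half-edges gives
$$\ell_X[G]\geq(\nu-4)\arcsinh T+4\arcsinh(T'/2)+2\arcsinh(2T).$$

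Now $\cos\psi'<T<\sqrt{(1+T^2)/2}=\cos(\psi/2)$. So $\psi'>\psi/2$ and $(\nu-2)\psi<2\pi$. It follows that $T^2>\cos\frac{2\pi}{\nu-2}\geq\cos\frac\pi5$, and in particular $T>0.89$. Since $\frac12P_m=m\arcsinh\sqrt{\cos(2\pi/m)}$, we obtain
$$\ell_X[G]>\tfrac12P_{\nu-2}+\bigl(4\arcsinh(T/2)+2\arcsinh(2T)-2\arcsinh T\bigr).$$
The bracket is increasing in $T$ and exceeds $2.8$ at $T=0.89$. By \eqref{eq:P}, $\ell_X[G]>\frac12P_\nu+0.9$.
\end{proof}

\subsection{Two faces with at least four edges each}

\begin{lemma}\label{lem:large}
If $G$ is as in Lemma \ref{lem:types}(c), then every straightening $f$ of $G$ satisfies $\ell(f)>\frac12P_\nu+\delta$.
\end{lemma}

\begin{proof}
There are $4g$ edges. Let $2h_e$ be the length of the edge $e$ under $f$, and let $\tan u_e=\sinh h_e$. For the two faces $A$ and $B$, define $S_A$ and $S_B$ as in Lemma \ref{lem:disk}(2), and label the faces so that $S_A\leq S_B$. Write $E_A=E(S_A)$ and $E_B=E(S_B)$. Adding the two inequalities of Lemma \ref{lem:disk}(2) and using \eqref{eq:area} gives
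\begin{equation}\label{eq:u}
\sum_e\Bigl(u_e-\frac\pi4\Bigr)\geq-\frac{E_A+E_B}4 .
\end{equation}

Both $\arcsinh(\tan u)$ and $\tan u$ are convex on $[0,\frac\pi2)$, so they lie above their tangent lines at $\pi/4$. That is,
$$d_e:=h_e-\tau-\sqrt2\Bigl(u_e-\frac\pi4\Bigr)\geq0,\qquad d'_e:=\tan u_e-1-2\Bigl(u_e-\frac\pi4\Bigr)\geq0 .$$
Choose a set $W$ of four distinct edges bordering $A$. Then $\sum_Wu_e\leq\sum_W\tan u_e\leq S_A/2$. Using $h_e\geq u_e$ and $\tan u_e\geq u_e$ for $e\in W$, we get
\begin{align}
2\sqrt2\sum_ed_e&\geq4\pi-8\sqrt2\,\tau-(2-\sqrt2)S_A\geq2.59-0.59\,S_A,\label{eq:d}\\
4\sum_ed'_e&\geq8\pi-16-2S_A .\label{eq:dprime}
\end{align}

By \eqref{eq:u},
$$\ell(f)=2\sum h_e\geq(\nu+4)\tau-\frac{E_A+E_B}{\sqrt2}+2\sum d_e .$$
Combine this with \eqref{eq:P}, \eqref{eq:d} and $\sqrt2(4\tau-\delta)>3.78$. We find
$$\sqrt2\bigl(\ell(f)-\tfrac12P_\nu-\delta\bigr)>\Psi(S_A)+\frac{\pi^2}\nu-E_B,$$
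where $\Psi(S)=3.78+\max(0,\,2.59-0.59S)-E(S)$. So it suffices to prove
\begin{equation}\label{eq:goal}
E_B\leq\Psi(S_A)+\pi^2/\nu .
\end{equation}
Let $S_0=2.59/0.59$. The function $\Psi$ is concave on $[0,S_0]$ and increasing on $[S_0,\infty)$. We have $\Psi(0)>0.08$, $\Psi(2)>0.59$ and $\Psi(S_0)>0.5$. Hence $\Psi>0$ on $[0,\infty)$ and $\Psi>0.5$ on $[2,\infty)$.

To bound $S_B$ from below, put $J(S)=S+2E(S)$. This function is convex, $J(0)=4\pi$, and $J(S)<S+4\pi^2/S$. We have
$$S_A+S_B=4\sum\tan u_e=2\nu+8+8\sum\Bigl(u_e-\frac\pi4\Bigr)+4\sum d'_e .$$
So \eqref{eq:u} and \eqref{eq:dprime} give
\begin{equation}\label{eq:J}
J(S_B)\geq2\nu+8-J(S_A)+\max(0,\,8\pi-16-2S_A).
\end{equation}
We verify \eqref{eq:goal} in three ranges.

\smallskip
\emph{Suppose that $S_A\leq2$.} Then $J(S_A)+2S_A=S_A+2\sqrt{S_A^2+4\pi^2}<15.2$, so \eqref{eq:J} gives $J(S_B)>2\nu+1.9$. On $[0,2\nu]$, convexity gives $J\leq\max(4\pi,\,2\nu+2\pi^2/\nu)<2\nu+1.7$. Hence $S_B>2\nu$ and $E_B<\pi^2/\nu$.

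\smallskip
\emph{Suppose that $2\leq S_A\leq11$.} Then $J(S_A)\leq\max(J(0),J(11))<14.34$, so $J(S_B)>2\nu-6.34$. On $[0,2\nu-9]$ we have $J\leq\max(4\pi,\,2\nu-9+4\pi^2/15)<2\nu-6.36$. Hence $S_B>2\nu-9$, and
$$E_B-\frac{\pi^2}\nu<\frac{9\pi^2}{\nu(2\nu-9)}\leq\frac{\pi^2}{20}<0.5<\Psi(S_A).$$

\smallskip
\emph{Suppose that $S_A\geq11$.} Then $E_B\leq E_A\leq E(11)<1.7$, while $\Psi(S_A)=3.78-E_A>2$.
\end{proof}

\subsection{The lower bound and an extremal geodesic}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By \eqref{eq:euler} applied to $G_\Gamma$, the hypothesis means that $i(\Gamma)\geq2g$. Let $G$ and $f$ be given by Theorem \ref{thm:reduce}(2), so that $\ell(\Gamma)\geq\ell(f)\geq\ell_X[G]$. In case (a) of Lemma \ref{lem:types}, Lemma \ref{lem:triple} gives $\ell(\Gamma)\geq\frac12Q_g$. In cases (b) and (c), Lemmas \ref{lem:double} and \ref{lem:large} give $\ell(\Gamma)>\frac12P_\nu+\delta$, which exceeds $\frac12Q_g$ by Lemma \ref{lem:Q}. That lemma also contains the assertions about $\frac12Q_g-\frac12P_\nu$.

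It remains to attain the bound. By Lemma \ref{lem:triple} it is enough to find a triple-point graph consisting of one curve, since the resulting geodesic fills and has $i=(2g-3)+3=2g$.

Take a minimal diagram consisting of one oriented curve, as in Section \ref{sec:first}. None of its edges is a loop, because a loop would bound a monogon or be a whole curve. The curve passes through each vertex twice. The other strand crosses it from left to right on one passage and from right to left on the other. So there is an edge $e$ at whose two ends the transverse strands cross in opposite directions. Contracting $e$ gives a triple-point graph. The strand along $e$ is unchanged. The two transverse strands are reconnected by joining their incoming half-edges to each other and their outgoing half-edges to each other. This reverses one subarc of the curve, and leaves a single closed curve.
\end{proof}

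\end{document}
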